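\documentclass[10pt]{amsart}
\usepackage{latexsym, amssymb, amsfonts, amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}

\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ka}{\kappa}
\newcommand{\an}[1]{\langle #1\rangle}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
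\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}

\newcommand{\form}[1]{(\ref{Eq:#1})}
\newcommand{\rs}[1]{Section \ref{S:#1}}
\newcommand{\rl}[1]{Lemma \ref{L:#1}}
\newcommand{\rp}[1]{Proposition \ref{P:#1}}
\newcommand{\re}[1]{\ref{E:#1}}
\newcommand{\rco}[1]{Corollary \ref{C:#1}}
\newcommand{\rt}[1]{Theorem \ref{T:#1}}

\begin{document}

\title[Presentable stable $(\infty,n)$-categories]%
{Presentable stable $(\infty,n)$-categories are determined by their
underlying $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n$ the $\infty$-category of presentable stable
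$(\infty,n)$-categories is an idempotent algebra. Thus in this setting the
non-invertible higher morphisms are determined by the underlying
$\infty$-category, and every colimit preserving functor is an
$(\infty,n)$-functor in a unique way.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The categories of sheaves studied in the geometric Langlands program are
presentable stable $\infty$-categories. Sheaves of categories and categorical
representations form $(\infty,2)$-categories of a similar nature. Stefanich
\cite{St} defined presentable stable $(\infty,n)$-categories for all $n$, and
Aoki \cite{Ao2} gave the following form of the definition. Fix an uncountable
regular cardinal $\ka$, and let $\Pr$ be the $\infty$-category of
$\ka$-compactly generated $\infty$-categories. Starting from spectra, set
\[
\V_0:=\Sp,\qquad \V_n:=\Mod_{\V_{n-1}}(\Pr).
\]
Objects of $\V_n$ are called $\ka$-compactly generated stable
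$(\infty,n)$-categories, and the presentable ones are obtained by letting
$\ka$ grow.

In \cite{KV} Kazhdan and Varshavsky proved the Yoneda lemma for complete
Segal spaces and proposed to extend their results to
$(\infty,n)$-categories. Several such extensions are now available (see, for
example, \cite{Hi,Ra,Lo}). In each of them the higher morphisms are additional
data, which a functor is required to respect.

The goal of this note is to show that in the presentable stable case these
data are redundant. Our main result (\rt{main}) asserts that, for the tensor
product of presentable $(\infty,1)$-categories,
\[
\V_n\otimes\V_n\simeq\V_n\ \text{ for all }n,\qquad
\V_m\otimes\V_n\simeq 0\ \text{ for all }m\neq n.
\]

It follows that a non-zero presentable $\infty$-category is a
$\V_{n-1}$-module for at most one $n$ and in at most one way, and that
colimit preserving functors between such modules lift uniquely to
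$(\infty,n)$-functors. The Yoneda lemma takes a stronger form: every limit
preserving presheaf of stable $(\infty,n-1)$-categories is representable, even
if it is only given on the underlying $(\infty,1)$-category. Both hypotheses
are needed. Already for $n=1$ the theorem fails if spectra are replaced by
spaces, or if $\ka=\omega$.

For $n=0$ the first formula is Lurie's theorem \cite[4.8.2.18]{HA}. Analogous
theorems are known for pointed, additive and higher semiadditive
$\infty$-categories (see \cite{GGN,CSY}), and in the language of \cite{CSY} we
show that the $\V_n$ are pairwise orthogonal \emph{modes}. For $n\geq 1$ the
closest published statement known to us is that an exact functor between
stable $\infty$-categories is an equivalence if it is one on spaces of objects
(see \cite{Ef}). The unicity theorems of To\"en \cite{To} and of Barwick and
Schommer-Pries \cite{BS} are of a different kind. They characterize the
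collection of all $(\infty,n)$-categories, and do not recover an individual
one from its $1$-morphisms.

Our proof is geometric. Following the point of view of Scholze and Stefanich
\cite{Sc}, we think of a symmetric monoidal higher category as of a space,
whose subspaces are described by idempotents in the iterated endomorphisms of
the unit. Each categorical level gives a class of ``open'' subspaces. We show
that these classes form a Borel hierarchy: locally, an open of level $k$ is a
countable union of complements of opens of level $k-1$, and an open of level
$0$ is the formal neighborhood of the locus where an invertible function
equals $1$. This description does not mention non-invertible higher
morphisms. On the other hand, these morphisms can be recovered from the
hierarchy.

The first section recalls the categories $\V_n$ and the properties of
idempotents that we need. The second one deduces the main theorem and its
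corollaries from the local description of opens. The third section develops
the descent technique which gives a meaning to the word ``locally''. In the
fourth we prove the local description and give the two counterexamples.

\section{Preliminaries}

\subsection{Presentable categories}

\begin{Emp} \label{E:not}
{\bf Notation.} (a) From now on ``category'' means $(\infty,1)$-category. We
write $\C{C}^{\simeq}$ for the space of objects of $\C{C}$, and $\Cat$ for the
category of small categories, that is, of complete Segal spaces \cite{Re}.
Since $\Cat$ is a localization of the category of simplicial spaces, a colimit
preserving functor out of $\Cat$ is determined by its restriction to $\Delta$.

(b) Let $\PrL$ be the category of presentable categories and colimit
preserving functors, and let $\Fun^L$ be its internal hom. Colimits in $\PrL$
are limits along the right adjoints (\cite[5.5.3.18]{HTT}). The tensor product
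$\C{C}\otimes\C{D}$ is the category $\Fun^{lim}(\C{C}^{op},\C{D})$ of limit
preserving functors (\cite[4.8.1.17]{HA}).

(c) We fix an uncountable regular cardinal $\ka$ and denote by
$\C{C}^{\ka}\subset\C{C}$ the full subcategory of $\ka$-compact objects. It is
closed under countable colimits. Let $\Pr\subset\PrL$ be the subcategory of
$\ka$-compactly generated categories and functors preserving $\ka$-compact
objects. This inclusion is symmetric monoidal and preserves colimits. The
functor $\C{C}\mapsto\C{C}^{\ka}$ identifies $\Pr$ with the subcategory of
$\Cat$ formed by categories with $\ka$-small colimits and functors preserving
them (\cite[5.5.7.10]{HTT}).
\end{Emp}

\begin{Emp} \label{E:rings}
{\bf Rings.} By a \emph{ring} we mean an object of $\CAlg(\Pr)$. We use the
following facts, of which (a) and (c) can be found in \cite[\S2.1]{Ao2}.

(a) Let $\C{A}$ be a ring and $R\in\CAlg(\C{A})$. Then $\Mod_R(\C{A})$ is a
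ring, whose $\ka$-compact objects are generated under $\ka$-small colimits by
$R\otimes x$ with $x\in\C{A}^{\ka}$. For every $\C{A}$-module $\C{N}$ we have
$\Mod_R(\C{A})\otimes_{\C{A}}\C{N}\simeq\Mod_R(\C{N})$ (\cite[4.8.4.6]{HA}).

(b) Assume that $R$ is $\ka$-compact as an object of $\C{A}$. By the bar
resolution, an $R$-module is then $\ka$-compact if and only if it is
$\ka$-compact in $\C{A}$. Hence the evaluation and the coevaluation of
\cite[4.8.4.8]{HA} belong to $\Pr$. Thus $\Mod_R(\C{A})$ is a self-dual, and in
particular $\ka$-compact, object of $\Mod_{\C{A}}(\Pr)$.

(c) The categories $\Cat$ and $\Pr$ are rings, and the presheaf functor
$\C{P}:\Cat\to\Pr$ is a ring map. Therefore for every ring $\C{A}$ the category
\[
\M\C{A}:=\Mod_{\C{A}}(\Pr)
\]
is a ring, and $C\mapsto\C{A}[C]:=\C{A}\otimes\C{P}(C)=\Fun(C^{op},\C{A})$ is a
ring map $\Cat\to\M\C{A}$. If $C$ is a countable poset, then $\C{A}[C]$ is
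$\ka$-compact in $\M\C{A}$.
\end{Emp}

\begin{Emp} \label{E:2cat}
{\bf Categories of morphisms.} Every $\Pr$-module $\C{N}$ in $\PrL$ underlies
an $(\infty,2)$-category, and $\Pr$-linear functors and transformations give
$2$-functors and $2$-natural transformations (see \cite{GH,He}). The category
$\Hom_{\C{N}}(x,y)$ is characterized by
$\Map_{\Cat}(C,\Hom_{\C{N}}(x,y))=\Map_{\C{N}}(\C{P}(C)\otimes x,y)$. It has
$\ka$-small colimits, so it is idempotent complete. For example,
$\Hom_{\M\C{A}}(\C{A},X)=X^{\ka}$.
\end{Emp}

\begin{Emp} \label{E:vn}
{\bf The categories $\V_n$.} (a) We set $\V_n:=\M^n\Sp$. An \emph{$n$-ring} is
a ring $\U$ equipped with a ring map $\V_n\to\U$, that is, an object of
$\CAlg(\V_{n+1})$. Every $n$-ring is pointed. If $\U$ is an $n$-ring and
$\U\to\W$ is a ring map, we regard $\W$ as an $n$-ring by composition.

(b) The functor $\M$ from $n$-rings to $(n+1)$-rings is fully faithful and has
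a right adjoint $\E$ (see \cite[4.8.5.21]{HA} and \cite[\S2.1]{Ao2}).
Explicitly, $\E\C{D}$ is the value at $\one$ of the right adjoint of
$\V_{n+1}\to\C{D}$. In particular, there is a natural equivalence of
commutative monoids
\begin{equation} \label{Eq:end}
\Map_{\C{D}}(\one,\one)\simeq((\E\C{D})^{\ka})^{\simeq}.
\end{equation}

(c) For an $n$-ring $\U$ and $0\leq k\leq n$ we denote by $\U_k$ the $k$-ring
$\E^{n-k}\U$. By \form{end}, we have $\U_k=0$ if and only if $\U=0$.
\end{Emp}

\subsection{Idempotents} Our terminology is that of \cite{BD}.

\begin{Emp} \label{E:idem}
{\bf Open and closed idempotents.} Let $\C{C}$ be a symmetric monoidal
category. The following facts are contained in \cite[\S4.8.2]{HA}, applied to
$\C{C}$ and to $\C{C}^{op}$.

(a) An \emph{open idempotent} is a map $c\to\one$ such that $c\otimes c\to c$
is an equivalence. A \emph{closed idempotent} is a map $\one\to e$ such that
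$e\to e\otimes e$ is an equivalence.

(b) Let $p$ be an open (resp. closed) idempotent. An object $x$ of $\C{C}$, or
of a $\C{C}$-module, is \emph{$p$-local} if the canonical map between
$p\otimes x$ and $x$ is an equivalence. This happens if and only if
$x\simeq p\otimes y$ for some $y$. The inclusion of the full subcategory
$p\C{C}\subset\C{C}$ of $p$-local objects has the right (resp. left) adjoint
$p\otimes-$.

(c) The open idempotents form a full subcategory
$\Op(\C{C})\subset\C{C}/\one$, which is a poset. We have $c\leq c'$ if and only
if $c\otimes c'\simeq c$. Thus an open idempotent is determined by the
equivalence class of its underlying object, and $\Op(\C{C})$ is a
\emph{semilattice}, that is, a poset with finite meets. The meet is $\otimes$,
and the largest element is $\one$.

(d) A closed idempotent $e$ extends uniquely to a commutative algebra. The
algebras so obtained are called \emph{idempotent}, and for them the forgetful
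functor identifies $\Mod_e(\C{C})$ with $e\C{C}$.
\end{Emp}

We regard a semilattice as a symmetric monoidal category under the meet. The
next lemma is known (compare \cite{Ao1}).

\begin{Lem} \label{L:slat}
For every semilattice $L$, the space of symmetric monoidal functors
$L\to\C{C}$ is naturally equivalent to the set $\Hom(L,\Op(\C{C}))$ of
semilattice maps.
\end{Lem}

\begin{proof}
The forgetful functors $\varepsilon_{\C{C}}:\Op(\C{C})\to\C{C}$ form a natural
transformation of endofunctors of $\CAlg(\Cat)$. If $\C{C}$ is a semilattice,
then $\varepsilon_{\C{C}}$ is an isomorphism. For every $\C{C}$ the map
$\Op(\varepsilon_{\C{C}})$ sends $(c\leq\one)$ to $(c\to\one)$, so it is an
isomorphism too. By the dual of \cite[5.2.7.4]{HTT}, the functor $\Op$ is right
adjoint to the inclusion of semilattices.
\end{proof}

\begin{Emp} \label{E:univ}
{\bf The universal open idempotent.} Idempotents in a ring $\C{A}$ are always
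assumed to be $\ka$-compact, and we write $\Op(\C{A})$ instead of
$\Op(\C{A}^{\ka})$.

(a) Let $\C{A}\to\C{B}$ be a ring map. By \rl{slat} and the universal property
of the Day convolution, the space of ring maps $\C{A}[L]\to\C{B}$ under $\C{A}$
is the set $\Hom(L,\Op(\C{B}))$.

(b) Let $I$ be the semilattice $\{c<1\}$. Then $\C{A}[I]$ corepresents $\Op$.
Its objects are arrows $(x_0\to x_1)$ in $\C{A}$, its unit is $\id_{\one}$, and
for pointed $\C{A}$ we have $c\otimes(x_0\to x_1)=(0\to x_1)$.
\end{Emp}

\begin{Emp} \label{E:oper}
{\bf Complements and unions.} Let $\C{A}$ be a pointed ring.

(a) For $c\in\Op(\C{A})$ we set $\neg c:=\cofib(c\to\one)$. Then
$c\otimes\neg c=0$, so $\neg c$ is a closed idempotent, and an object $x$ of an
$\C{A}$-module is $\neg c$-local if and only if $c\otimes x=0$. In particular,
$\neg c\simeq\one$ if and only if $c\simeq 0$. If $c'\leq c$, then
$\neg c\otimes\neg c'\simeq\neg c$.

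(b) Let $c_0\leq c_1\leq\ldots$ be a sequence in $\Op(\C{A})$. Then
$\bigcup_j c_j:=\colim_j c_j$ is an open idempotent, because the diagonal is
cofinal in $\B{N}\times\B{N}$.
\end{Emp}

\begin{Emp} \label{E:split}
{\bf Split idempotents.} Let $\C{A}$ be a ring.

(a) By a \emph{split idempotent} we mean a retract $p$ of $\one$. Choose
$i:p\to\one$ and $r:\one\to p$ with $ri\simeq\id$, and set
$\epsilon_p:=ir\in\pi_0\Map(\one,\one)$. The scalar $\epsilon_p$ acts on $p$ as
$r\epsilon_p i\simeq\id$. Hence $p\otimes i$ and $p\otimes r$ are mutually
inverse, so $p$ is both open and closed.

(b) The element $\epsilon_p$ determines $p$ up to an equivalence. Conversely,
if $p\simeq q$, then $\epsilon_p$ acts on $q$ as the identity, so
$\epsilon_p\epsilon_q=\epsilon_q$. By symmetry, $\epsilon_p=\epsilon_q$.

(c) Two split idempotents $p$ and $q$ are equivalent if they are sent to $\one$
by the same ring maps $\C{A}\to\W$. Indeed, taking $\W=\Mod_p(\C{A})$ we get
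$p\otimes q\simeq p$, and similarly $p\otimes q\simeq q$.
\end{Emp}

\subsection{Delooping of idempotents}

\begin{Emp} \label{E:deloop}
{\bf Construction.} Let $\C{D}$ be an $(n+1)$-ring, and let $p$ be an open or
closed idempotent of $\C{A}:=\E\C{D}$. The subcategory $p\C{A}\subset\C{A}$ is
closed under colimits and under the action of $\C{A}$, and it is generated by
the $\ka$-compact objects $p\otimes x$ with $x\in\C{A}^{\ka}$. The inclusion
and the functor $p\otimes-$ exhibit $p\C{A}$ as a retract of the unit of
$\M\C{A}$. We denote by $[p]\in\C{D}$ the image of $p\C{A}$ under the counit
$\M\E\C{D}\to\C{D}$.
\end{Emp}

\begin{Lem} \label{L:deloop}
(a) The object $[p]$ is a split idempotent, whose formation commutes with maps
of $(n+1)$-rings. We have $[0]\simeq 0$ and $[\one]\simeq\one$, and
$[p]\simeq[q]$ if and only if $p\simeq q$. If $p$ and $q$ are both open or both
closed, then $[p\otimes q]\simeq[p]\otimes[q]$.

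(b) For every increasing sequence $c_j\in\Op(\C{A})$ we have
$[\bigcup_j c_j]\simeq\bigcup_j[c_j]$.
\end{Lem}

\begin{proof}
(a) By construction, $\epsilon_{[p]}$ corresponds to $p$ under \form{end}. Now
use \re{split} (b).

(b) Set $c:=\bigcup_j c_j$. Since the counit preserves colimits, it suffices to
show that $\colim_j c_j\C{A}\to c\C{A}$ is an equivalence in $\PrL$. By
\re{not} (b), the source is the category of sequences $x_j\in c_j\C{A}$ with
equivalences $x_j\simeq c_j\otimes x_{j+1}$. Our functor sends $(x_j)$ to
$\colim_j x_j$, and its right adjoint sends $x$ to $(c_j\otimes x)_j$. The unit
and the counit are equivalences, because $c_i\otimes\colim_j x_j\simeq x_i$ and
$\colim_j c_j\otimes x\simeq c\otimes x\simeq x$.
\end{proof}

\begin{Emp} \label{E:iter}
{\bf Notation.} Let $\U$ be an $n$-ring and $0\leq k<n$. For an open or closed
idempotent $p$ of $\U_k$, we denote by $\an{p}\in\U$ the split idempotent
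obtained by applying \re{deloop} $n-k$ times. The assertions of \rl{deloop}
remain true for $p\mapsto\an{p}$.
\end{Emp}

\section{The main theorem}

\subsection{Strict units}

\begin{Emp} \label{E:units}
{\bf Notation.} Let $\U$ be a ring and $d\geq 1$.

(a) Let $\Omega^d\U$ be the $d$-fold loop space of $\U^{\simeq}$ at $\one$, and
set $\pi_d(\U):=\pi_0(\Omega^d\U)$. We call $u\in\pi_d(\U)$ \emph{strict}, if it
is the image of the generator under a map of commutative monoids
$\B{Z}\to\Omega^d\U$. Ring maps preserve strict elements.

(b) We call $u$ \emph{nowhere trivial}, if there is no ring map $\U\to\W\neq 0$
which sends $u$ to the neutral element. Notice that (a) and (b) use only the
ring $\U$.

(c) Assume that $\U$ is an $n$-ring. By \form{end}, we have
$\Omega^d\U\simeq\Pic(\U_{n-d})$ for $d\leq n$, and
$\Omega^{n+1}\U\simeq\Aut_{\U_0}(\one)$. Since $\U_0$ is stable,
$\End_{\U_0}(\one)$ is an $E_{\infty}$-ring spectrum, and $\pi_{n+1}(\U)$ is the
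group of units of its $\pi_0$. A unit is strict if and only if it is the image
of $u$ under an $E_{\infty}$-map from the group ring
$\B{S}[u^{\pm1}]:=\B{S}[\B{Z}]$.
\end{Emp}

\begin{Lem} \label{L:section}
Let $\U$ be an $n$-ring and $0\leq k\leq n$. Assume that $X\in\CAlg(\U_k)$ is
non-zero and $\ka$-compact as an object. Then there exists a ring map
$\U\to\W\neq 0$ such that the image of $X$ in $\W_k$ admits an algebra map to
$\one$.
\end{Lem}

\begin{proof}
We use descending induction on $k$. For $k=n$ take $\W=\Mod_X(\U)$.

For $k<n$, let $X'\in\CAlg(\U_{k+1})$ be the image of $\Mod_X(\U_k)$ under the
counit $\M\U_k\to\U_{k+1}$. By \re{rings} (b), the object $X'$ is
$\ka$-compact, and both the free and the forgetful functors are morphisms of
$\M\U_k$. Hence the non-zero endomorphism of $\one\in\U_{k+1}$ corresponding to
$X$ factors through $X'$, so $X'\neq 0$.

Let $\U\to\W$ be the map provided by the induction hypothesis for $X'$. The
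right adjoint of $\M\U_k\to\W_{k+1}$ sends $\one$ to the $\U_k$-algebra $\W_k$.
Thus the algebra map from the image of $X'$ to $\one$ corresponds to a map of
$\U_k$-algebras $\Mod_X(\U_k)\to\W_k$. The latter sends the multiplication
$X\otimes X\to X$ to the required map.
\end{proof}

\begin{Lem} \label{L:units}
Let $\U$ be an $n$-ring, and let $u\in\pi_d(\U)$ be strict.

(a) If $d=n+1$, then $u$ is nowhere trivial if and only if $u-1$ is invertible
in $\pi_0\End_{\U_0}(\one)$.

(b) If $d\leq n$ and $u$ is nowhere trivial, then $\U=0$.
\end{Lem}

\begin{proof}
(a) If $u-1$ is invertible and $\U\to\W$ sends $u$ to $1$, then $\W_0=0$, so
$\W=0$. Assume that $u-1$ is not invertible. Since $u$ is strict, it comes from
a ring map $\Mod_{\B{S}[u^{\pm1}]}(\Sp)\to\U_0$. The image $X$ of the
$\B{S}[u^{\pm1}]$-algebra $\B{S}$ is a commutative algebra with underlying
object $\cofib(u-1:\one\to\one)\neq 0$. Let $\W\neq 0$ be as in \rl{section}.
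In $\W_0$ the unit $\one\to X$ has a retraction and vanishes on $u-1$. Hence
$u=1$ in $\W$.

(b) Assume that $\U\neq 0$. We regard $u$ as the image of the generator under a
symmetric monoidal functor $\B{Z}\to\U_{n-d}$. The colimit
$X=\coprod_{i\in\B{Z}}u^{\otimes i}$ of this functor is a commutative algebra.
It is $\ka$-compact, and it is non-zero because $\one$ is a retract of it. Let
$\W\neq 0$ be as in \rl{section}. The algebra map $X\to\one$ in $\W_{n-d}$
restricts to maps $a:u\to\one$ and $b:u^{-1}\to\one$ such that $a\otimes b$ is
an equivalence. Then $a$ has a right inverse, and $a\otimes u^{-1}$ has a left
inverse. Thus $a$ is an equivalence, so $u$ is trivial in $\W$.
\end{proof}

\subsection{The level of an idempotent}

\begin{Def} \label{D:level}
(a) For an $n$-ring $\U$ and $0\leq k<n$ we set
\[
\Sigma_k(\U):=\{\an{c}\,:\,c\in\Op(\U_k)\}\subset\Op(\U),
\]
and call its elements \emph{opens of level $k$}. By \rl{deloop}, the map
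$c\mapsto\an{c}$ is an isomorphism of semilattices $\Op(\U_k)\to\Sigma_k(\U)$.

(b) A ring map $\C{A}\to\C{B}$ is \emph{faithful}, if the functor
$\C{B}\otimes_{\C{A}}-:\M\C{A}\to\M\C{A}$ is conservative. Faithful maps are
stable under pushouts of rings.
\end{Def}

\begin{Lem} \label{L:descent}
Let $\U\to\U'$ be a faithful map of $n$-rings, and let $p\in\Op(\U)$. If the
image of $p$ belongs to $\Sigma_k(\U')$, then $p\in\Sigma_k(\U)$.
\end{Lem}

\begin{proof}
By \re{univ} and \re{vn} (b), the set-valued functors $\Op$ and $\Sigma_k$ on
the category of $n$-rings are corepresented by $\V_n[I]$ and by
$\M^{n-k}(\V_k[I])$. Since $\Sigma_k\subset\Op$ is a subfunctor, the
corresponding map $\V_n[I]\to\M^{n-k}(\V_k[I])$ is an epimorphism. Let
$\U\to\C{E}$ be its pushout along the map $\V_n[I]\to\U$ classifying $p$. This
is an epimorphism as well, that is, $\C{E}\otimes_{\U}\C{E}\simeq\C{E}$.

By assumption, $\U\to\U'$ factors through $\C{E}$. Therefore the map
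\[
\U'\to\U'\otimes_{\U}\C{E}\simeq\U'\otimes_{\C{E}}(\C{E}\otimes_{\U}\C{E})
\]
is an equivalence. By faithfulness, $\U\to\C{E}$ is an equivalence, so
$p\in\Sigma_k(\U)$.
\end{proof}

The next proposition is the local description of opens mentioned in the
introduction. We postpone its proof to \rs{compl}.

\begin{Prop} \label{P:local}
Let $\U$ be an $n$-ring, $0\leq k<n$ and $c\in\Op(\U_k)$. There exists a
faithful ring map $\U\to\U'$ such that the image of $c$ in $\U'_k$ has the form

(a) $\fib(\one\to\one[(u-1)^{-1}])$ for a strict $u\in\pi_{n+1}(\U')$, if $k=0$;

(b) $\bigcup_j[\neg c_j]$ for a sequence $c_0\geq c_1\geq\ldots$ in
$\Op(\U'_{k-1})$, if $k\geq 1$.
\end{Prop}

In (b) the sequence $[\neg c_j]$ is increasing by \re{oper} (a) and \rl{deloop}
(a).

\begin{Thm} \label{T:level}
Let $h,v:\V_n\to\U$ be two ring maps, and let $\U^h$ and $\U^v$ be the
resulting $n$-rings. Then for every $0\leq k<n$ the subsets $\Sigma_k(\U^h)$
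and $\Sigma_k(\U^v)$ of $\Op(\U)$ coincide.
\end{Thm}

\begin{proof}
We argue by induction on $k$, for all triples $(\U,h,v)$ at once. A superscript
indicates which of the two structures is used. By symmetry, it suffices to show
that $\an{c}^h\in\Sigma_k(\U^v)$ for every $c\in\Op(\U^h_k)$. Faithfulness is a
property of the underlying ring map. So by \rp{local} for $\U^h$ and
\rl{descent} for $\U^v$ we may assume that $c$ itself has the form (a) or (b).

Let $k=0$. The strict element $u\in\pi_{n+1}(\U)$ defines a closed idempotent
$e^h:=\one[(u-1)^{-1}]$ of $\U^h_0$, and by the same formula a closed
idempotent $e^v$ of $\U^v_0$. We have $c=\fib(\one\to e^h)$, and we set
$d:=\fib(\one\to e^v)\in\Op(\U_0^v)$.

By Lemmas \ref{L:deloop} (a) and \ref{L:units} (a), a ring map $\U\to\W$ sends
$\an{e^h}^h$ to $\one$ if and only if the image of $u$ is nowhere trivial. The
same holds for $\an{e^v}^v$. Hence $\an{e^h}^h\simeq\an{e^v}^v$ by \re{split}
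(c). Next, a ring map sends $\an{c}^h$ to $\one$ if and only if it sends
$\an{e^h}^h$ to $0$, and similarly for $\an{d}^v$ and $\an{e^v}^v$. Using
\re{split} (c) again, we get $\an{c}^h\simeq\an{d}^v\in\Sigma_0(\U^v)$.

Let $k\geq 1$, so that $c=\bigcup_j[\neg c_j]$. By the induction hypothesis,
there is a decreasing sequence $d_j\in\Op(\U^v_{k-1})$ with
$\an{d_j}^v\simeq\an{c_j}^h$. By \re{oper} (a) and \rl{deloop} (a), a ring map
sends $\an{\neg c_j}^h$ to $\one$ if and only if it sends $\an{c_j}^h$ to $0$,
and similarly for $d_j$. Hence $\an{\neg c_j}^h\simeq\an{\neg d_j}^v$ by
\re{split} (c). Finally, \rl{deloop} (b) gives
\[
\an{c}^h\simeq\bigcup_j\an{\neg c_j}^h\simeq\bigcup_j\an{\neg d_j}^v\simeq
\Big\langle\bigcup_j[\neg d_j]\Big\rangle^v\in\Sigma_k(\U^v). \qedhere
\]
\end{proof}

\subsection{Idempotence} For $n\geq 1$ we denote by $P_n:\Cat\to\V_n$ the ring
map $C\mapsto\V_{n-1}[C]$.

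\begin{Prop} \label{P:cat}
For every two ring maps $h,v:\V_n\to\U$ the functors $hP_n$ and $vP_n$ are
equivalent.
\end{Prop}

\begin{proof}
Let $L$ be a semilattice and $R\in\CAlg(\U)$. The right adjoint of $h$ sends
$R$ to the $(n-1)$-ring $\E(\Mod_R(\U)^h)$. Therefore \re{univ} (a) gives
equivalences
\[
\Map_{\CAlg(\U)}(hP_n(L),R)\simeq\Hom\big(L,\Op(\E(\Mod_R(\U)^h))\big)\simeq
\Hom\big(L,\Sigma_{n-1}(\Mod_R(\U)^h)\big),
\]
natural in $L$ and $R$. By \rt{level}, the set-valued functor on the right does
not change if we replace $h$ by $v$. By the Yoneda lemma, the restrictions of
$hP_n$ and $vP_n$ to the category of semilattices are equivalent.

Next we pass from semilattices to $\Delta$. For a non-empty finite totally
ordered set $J$, let $J^+$ be obtained by adjoining a new largest element $1$.
Then $J\mapsto J^+$ is a functor from $\Delta$ to semilattices, and
$\{1\}\to J^+$ is a natural map of semilattices. We claim that the natural
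composition
\[
P_n(J)\to P_n(J^+)\to\cofib\big(P_n(\{1\})\to P_n(J^+)\big)
\]
is an equivalence. By \re{not} (b), the cofiber is the category of functors
$F:(J^+)^{op}\to\V_{n-1}$ with $F(1)=0$, and the right adjoint of our
composition is the restriction to $J^{op}$. It is an equivalence, because $1$
is initial in $(J^+)^{op}$, and $0$ is initial in $\V_{n-1}$.

Since $h$ and $v$ preserve cofibers, the restrictions of $hP_n$ and $vP_n$ to
$\Delta$ are equivalent. It remains to apply \re{not} (a).
\end{proof}

\begin{Thm} \label{T:main}
(a) For every $n\geq 0$ the algebra $\V_n\in\CAlg(\PrL)$ is idempotent.

(b) For all $m\neq n$ we have $\V_m\otimes\V_n=0$.
\end{Thm}

\begin{proof}
(a) The case $n=0$ is \cite[4.8.2.18]{HA}. Let $n\geq 1$, and assume that
$\V_{n-1}$ is idempotent. Then $\V_n\to\Pr$ is fully faithful by \re{idem} (d).
Hence, by \re{not} (c), the right adjoint $\V_n\to\Pr\to\Cat$ of $P_n$
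identifies $\V_n$ with a replete subcategory of $\Cat$. In other words, it is a
monomorphism of categories.

Set $\U:=\V_n\otimes\V_n$, let $h,v:\V_n\to\U$ be the two inclusions, and let
$\mu:\U\to\V_n$ be the multiplication. By \rp{cat}, the right adjoints of $h$
and $v$ become equivalent after composition with the above monomorphism. Hence
they are equivalent, so $h\simeq v$ as functors.

The identity of $\U$ corresponds to the bifunctor
$(x,y)\mapsto h(x)\otimes v(y)$, and $h\mu$ corresponds to
$(x,y)\mapsto h(x\otimes y)\simeq h(x)\otimes h(y)$. Therefore $h\mu\simeq\id$.
Since $\mu h\simeq\id$, the functor $\mu$ is an equivalence.

(b) Let $m<n$, and assume that $\U:=\V_m\otimes\V_n$ is non-zero. We first
regard $\U$ as an $m$-ring. Let $X\in\CAlg(\U_0)$ be the image of
$\B{S}[u^{\pm1}][(u-1)^{-1}]\in\CAlg(\Sp)$. This spectrum is $\ka$-compact and
has $\B{S}$ as a retract (see \re{zero} below), so $X$ is $\ka$-compact and
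non-zero. By \rl{section}, there are a ring map $\U\to\W\neq 0$ and a strict
$u\in\pi_{m+1}(\W)$ such that $u-1$ is invertible. By \rl{units} (a), the
element $u$ is nowhere trivial. But $\W$ is also an $n$-ring, and $m+1\leq n$.
This contradicts \rl{units} (b).
\end{proof}

\subsection{The Yoneda lemma and other consequences} In this subsection
$n\geq 1$ and $\V:=\V_{n-1}$. Modules are taken in $\PrL$, unless stated
otherwise. By \cite[Thm 1.3]{He}, the $\V$-modules are the presentable
$\V$-enriched categories, and the $\V$-linear functors are the left adjoint
enriched functors.

\begin{Cor} \label{C:ff}
(a) The forgetful functors $\Mod_{\V}(\PrL)\to\PrL$ and $\V_n\to\Pr$ are fully
faithful. In particular, the space of $\V$-module structures on a presentable
category is empty or contractible.

(b) For all $\V$-modules $\C{N}$ and $\C{N}'$ the natural functors
\[
\Fun^L_{\V}(\C{N},\C{N}')\to\Fun^L(\C{N},\C{N}')\quad\text{and}\quad
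\C{N}\otimes\C{N}'\to\C{N}\otimes_{\V}\C{N}'
\]
are equivalences.

(c) For $m\neq n$, every colimit preserving functor from a $\V_{m-1}$-module to
a $\V_{n-1}$-module is zero. In particular, a non-zero presentable category is
a $\V_{n-1}$-module for at most one $n$.
\end{Cor}

\begin{proof}
Part (a) follows from \rt{main} (a) and \re{idem} (d). For every presentable
$\C{N}$ and every $\V$-module $\C{N}'$ we have
$\Fun^L(\C{N},\C{N}')\simeq\Fun_{\V}^L(\V\otimes\C{N},\C{N}')$ and
$\C{N}\otimes\C{N}'\simeq(\V\otimes\C{N})\otimes_{\V}\C{N}'$. In the situation
of (b) the action $\V\otimes\C{N}\to\C{N}$ is an equivalence. In the situation
of (c) the category $\V\otimes\C{N}$ is a module over $\V\otimes\V_{m-1}=0$.
\end{proof}

For objects $x,y$ of a $\V$-module $\C{N}$, let $\underline{\Hom}(x,y)\in\V$ be
the object representing the functor $a\mapsto\Map_{\C{N}}(a\otimes x,y)$.

\begin{Cor} \label{C:yoneda}
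Let $\C{N}$ be a $\V$-module.

(a) The Yoneda embedding $y\mapsto\underline{\Hom}(-,y)$ is an equivalence
between $\C{N}$ and the category of all limit preserving $(\infty,1)$-functors
$\C{N}^{op}\to\V$.

(b) For every associative algebra $R$ in $\V$, the evaluation at $R$ is an
equivalence
$\Fun^L(\operatorname{RMod}_R(\V),\C{N})\to\operatorname{LMod}_R(\C{N})$.
\end{Cor}

\begin{proof}
Under \re{not} (b), the functor in (a) is the right adjoint of the action
$\V\otimes\C{N}\to\C{N}$, which is an equivalence. Part (b) holds for
$\V$-linear functors by \cite[4.8.4.1]{HA}, so it follows from \rco{ff} (b).
\end{proof}

\begin{Cor} \label{C:unicity}
Every colimit preserving endofunctor of $\V_n$ has the form $X\otimes-$ for a
unique $X\in\V_n$. Thus the space of autoequivalences of the category $\V_n$ is
$\Pic(\V_n)$. Moreover, $\V_n$ has a unique presentably symmetric monoidal
structure with the given unit.
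\end{Cor}

\begin{proof}
By \rco{ff} (b) for $n+1$, we have
$\Fun^L(\V_n,\V_n)\simeq\Fun^L_{\V_n}(\V_n,\V_n)\simeq\V_n$. The last assertion
follows from \re{idem} (d).
\end{proof}

\begin{Emp} \label{E:large}
{\bf Removing the bound $\ka$.} Let $\mathrm{Cocpl}$ be the symmetric monoidal
category of large categories with small colimits. It contains $\PrL$ as a full
symmetric monoidal subcategory. Let $n\Pr_{st}\in\CAlg(\mathrm{Cocpl})$ be the
colimit of the algebras $\V_n$ over all $\ka$. This is Aoki's description
\cite[\S2.3]{Ao2} of the category of presentable stable $(\infty,n)$-categories
of \cite{St}. For example, $1\Pr_{st}$ is the category of all presentable
stable categories.
\end{Emp}

\begin{Cor} \label{C:large}
The algebra $n\Pr_{st}$ is idempotent. Hence every colimit preserving functor
between $n\Pr_{st}$-modules in $\mathrm{Cocpl}$ is $n\Pr_{st}$-linear in a
unique way.
\end{Cor}

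\begin{proof}
The tensor product of $\mathrm{Cocpl}$ preserves colimits in each variable, so
a filtered colimit of idempotent algebras is idempotent.
\end{proof}

For $n=1$ the corollary applies, for example, to the category of presentable
DG categories, to sheaves of categories on a stack, and to categorical
representations of a group.

\section{Weakly split maps}

\subsection{Definition and faithfulness} We need ring maps which stay faithful
after any number of applications of $\M$. The following notion plays the role
that descendable algebras play in \cite{Ma}.

\begin{Def} \label{D:wsplit}
A ring map $f:\C{A}\to\C{B}$ is \emph{weakly split}, if $\C{B}$ is a
$\ka$-compact object of $\M\C{A}$, and there is a morphism
$\rho:\C{B}\to\C{A}$ in $\M\C{A}$ such that $\one$ is a retract of
$\rho(\one)$.
\end{Def}

Since $\Hom_{\M\C{A}}(\C{A},\C{A})=\C{A}^{\ka}$, the second condition means
that $\id_{\C{A}}$ is a retract of $\rho f$.

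\begin{Lem} \label{L:retract}
Let $a:X\to Y$ and $b:Y\to X$ be morphisms of an $(\infty,2)$-category such
that $\id_X$ is a retract of $ba$. Let $\eta:\Phi\to\Phi'$ be a $2$-natural
transformation between two covariant, or two contravariant, $2$-functors to
$\Cat$. If $\Phi(X)$ is idempotent complete and $\eta_Y$ is an equivalence,
then $\eta_X$ is an equivalence.
\end{Lem}

\begin{proof}
Reversing $1$-morphisms, we may assume that the functors are covariant. Set
$t:=\Phi(ba)$. The retraction gives transformations $\iota:\id\to t$ and
$\pi:t\to\id$ with $\pi\iota\simeq\id$. For $x,y\in\Phi(X)$ consider the maps
\[
\Map(x,y)\to\Map(\Phi(a)x,\Phi(a)y)\to\Map(tx,ty)\to\Map(x,y),
\]
the last of which is $\psi\mapsto\pi_y\psi\iota_x$. Their composition is
homotopic to the identity. The same holds for the analogous sequence attached
to $\Phi'$ and the objects $\eta_Xx,\eta_Xy$.

The transformation $\eta$ gives a map from the first sequence to the second,
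which is an equivalence on the second term. Hence
$\Map(x,y)\to\Map(\eta_Xx,\eta_Xy)$ has a left and a right inverse, so $\eta_X$
is fully faithful. Every $z\in\Phi'(X)$ is a retract of
$\Phi'(ba)z\simeq\eta_X\Phi(b)\eta_Y^{-1}\Phi'(a)z$. Since $\Phi(X)$ is
idempotent complete, $\eta_X$ is essentially surjective.
\end{proof}

\begin{Emp} \label{E:obs}
{\bf Observations.} Let $\C{D}$ be a ring and $R\in\CAlg(\C{D})$. Let
$F:\C{N}\to\C{N}'$ be a morphism of $\M\C{D}$, which becomes an equivalence
after tensoring with $\Mod_R(\C{D})$. By \re{rings} (a), this means that
$\Mod_R(\C{N})\to\Mod_R(\C{N}')$ is an equivalence. Considering free modules,
we see that

(a) the map $\Map(x,R\otimes y)\to\Map(Fx,R\otimes Fy)$ is an equivalence for
all $x,y\in\C{N}$;

(b) the object $R\otimes x'$ lies in the essential image of $F$ for all
$x'\in\C{N}'$.
\end{Emp}

\begin{Lem} \label{L:selfdual}
Let $\C{D}$ be a ring. Assume that $R\in\CAlg(\C{D})$ is self-dual as an
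object, and that $R\otimes-:\C{D}\to\C{D}$ is conservative. Then the map
$\C{D}\to\Mod_R(\C{D})$ is faithful.
\end{Lem}

\begin{proof}
The functors $\Map(R\otimes d,-)\simeq\Map(d,R\otimes-)$ with $d\in\C{D}^{\ka}$
are jointly conservative. Hence the objects $R\otimes d$ generate $\C{D}$, and
in particular $\one$, under colimits. Thus every $\C{D}$-module is generated
under colimits by objects of the form $R\otimes x$.

Let $F$ be as in \re{obs}. By \re{obs} (a) and self-duality, the map
$\Map(z,y)\to\Map(Fz,Fy)$ is an equivalence for $z=R\otimes x$, hence for all
$z$. So $F$ is fully faithful. Its essential image is closed under colimits,
and contains a family of generators by \re{obs} (b).
\end{proof}

\begin{Prop} \label{P:wsplit}
If $f:\C{A}\to\C{B}$ is weakly split, then $\M^mf:\M^m\C{A}\to\M^m\C{B}$ is
faithful for every $m\geq 0$.
\end{Prop}

\begin{proof}
For $m=0,1$ we apply \rl{retract} to the morphisms $f$ and $\rho$ of the
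$(\infty,2)$-category $\C{D}:=\M\C{A}$. All categories of morphisms below are
idempotent complete by \re{2cat}.

Let $m=0$, and let $F:X\to X'$ be a morphism of $\C{D}$ such that
$\C{B}\otimes F$ is an equivalence. The transformation
$\Hom(\C{A},Y\otimes X)\to\Hom(\C{A},Y\otimes X')$ of $2$-functors of
$Y\in\C{D}$ is an equivalence for $Y=\C{B}$, hence for $Y=\C{A}$. Thus
$X^{\ka}\to X'^{\ka}$ is an equivalence, and so is $F$.

Let $m=1$. Since $\M\C{B}=\Mod_{\C{B}}(\C{D})$, we have to consider a morphism
$F:\C{N}\to\C{N}'$ as in \re{obs} with $R=\C{B}$. For $x,y\in\C{N}$ the
transformation
\[
\Hom_{\C{N}}(x,Y\otimes y)\to\Hom_{\C{N}'}(Fx,Y\otimes Fy)
\]
is an equivalence for $Y=\C{B}$, by \re{obs} (a) applied to the objects
$\C{P}(C)\otimes x$ and $y$. Hence it is an equivalence for $Y=\C{A}$, so $F$ is
fully faithful.

It remains to show that the right adjoint of $F$ is conservative. Let
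$g:y'\to z'$ be a morphism of $\C{N}'$ which it inverts, and let $x'\in\C{N}'$.
The transformation
\[
\Hom_{\C{N}'}(Y\otimes x',y')\to\Hom_{\C{N}'}(Y\otimes x',z')
\]
is an equivalence for $Y=\C{B}$, because each
$\C{P}(C)\otimes\C{B}\otimes x'$ lies in the image of $F$ by \re{obs} (b).
Hence it is an equivalence for $Y=\C{A}$. As $x'$ is arbitrary, $g$ is an
equivalence.

Finally, set $R_m:=\M^m\C{B}\in\CAlg(\M^{m+1}\C{A})$, so that
$R_{m+1}=\Mod_{R_m}(\M^{m+1}\C{A})$. Since $R_0$ is $\ka$-compact, it follows
from \re{rings} (b) by induction that $R_m$ is self-dual and $\ka$-compact for
all $m\geq 1$. The faithfulness of $\M^mf$ means that $R_m\otimes-$ is
conservative. So for $m\geq 1$ it implies the faithfulness of $\M^{m+1}f$, by
\rl{selfdual}.
\end{proof}

\subsection{A criterion} The following lemma recognizes those open idempotents
which are as general as the universal one.

\begin{Lem} \label{L:crit}
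Let $\W$ be a pointed ring, $T\in\CAlg(\W)$, $\C{B}:=\Mod_T(\W)$ and
$Z\in\Op(\C{B})$. Assume that there is a map of $T$-modules
$\varphi:N_0\to N_1$ such that

(i) $T$, $N_0$ and $N_1$ are $\ka$-compact objects of $\W$;

(ii) $Z\otimes_TN_0=0$, and $N_1$ is $Z$-local;

(iii) the identity of $\one\in\W$ factors in $\W$ as
$\one\to N_0\overset{\varphi}{\to}N_1\to\one$.

\noindent Then the ring map $\W[I]\to\C{B}$ classifying $Z$ is weakly split.
\end{Lem}

\begin{proof}
Set $\C{A}:=\W[I]$. Both $\C{A}$ and $\C{B}$ are $\ka$-compact in $\M\W$, by
\re{rings} (b), (c). Hence $\C{B}$ is $\ka$-compact in
$\M\C{A}=\Mod_{\C{A}}(\M\W)$, by \re{rings} (b).

Consider the $\W$-linear functor
\[
\rho:\C{B}\to\C{A},\qquad \rho(b):=(N_0\otimes_Tb\to N_1\otimes_Tb).
\]
By (i), it sends $T\otimes w$ with $w\in\W^{\ka}$ to a $\ka$-compact object, so
it belongs to $\Pr$. By (iii), the unit $\id_{\one}$ of $\C{A}$ is a retract of
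$\rho(T)=\varphi$. It remains to lift $\rho$ to an $\C{A}$-linear functor.

The restriction of scalars $\Mod_{\C{A}}(\PrL)\to\Mod_{\W}(\PrL)$ has the right
adjoint $\Fun^L_{\W}(\C{A},-)=\Fun(I,-)$. The unit $\C{N}\to\Fun(I,\C{N})$ of
this adjunction is the $\C{A}$-linear functor $x\mapsto(c\otimes x\to x)$. It
is fully faithful, because $\Map(c\otimes x,c\otimes y)\simeq\Map(c\otimes x,y)$.

By adjunction, $\rho$ corresponds to the $\C{A}$-linear functor
\[
\C{B}\to\Fun(I,\C{A}),\qquad b\mapsto\big(\rho(Z\otimes_Tb)\to\rho(b)\big).
\]
By (ii) and \re{univ} (b), the arrow $\rho(Z\otimes_Tb)\to\rho(b)$ is
equivalent to $c\otimes\rho(b)\to\rho(b)$. So this functor takes values in the
full $\C{A}$-submodule $\C{A}\subset\Fun(I,\C{A})$, and gives the required
lift.
\end{proof}

\section{Complements} \label{S:compl}

\subsection{The Borel hierarchy} We apply \rl{crit} to one open idempotent of
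each level, and deduce \rp{local}.

\begin{Emp} \label{E:zero}
{\bf Level zero.} Let $\W:=\Sp$, $T:=\B{S}[u^{\pm1}]$ and $x:=u-1$. We set
\[
N_0:=T[x^{-1}],\qquad Z:=\fib(T\to N_0),\qquad N_1:=\cofib(T\to N_0),
\]
and let $\varphi:N_0\to N_1$ be the projection. Since $N_0$ is a closed
idempotent, $Z$ is an open idempotent with $Z\otimes_TN_0=0$. The module $N_1$
is the suspension of $Z$, so it is $Z$-local. All these spectra are countable
colimits of spheres, hence are $\ka$-compact.

The $\pi_*(\B{S})$-module $\pi_*(N_1)$ is free on the images of $x^{-i}$ with
$i\geq 1$. Thus $N_1\simeq\bigoplus_{i\geq 1}\B{S}$, and the composition of
$x^{-1}:\B{S}\to N_0$ with $\varphi$ is the inclusion of a direct summand.
Hence $Z$ satisfies the assumptions of \rl{crit}.
\end{Emp}

\begin{Emp} \label{E:higher}
{\bf Higher levels.} Let $k\geq 1$, $\V:=\V_{k-1}$ and $\W:=\V_k=\M\V$.

(a) Let $L$ be the semilattice $\{1=c_0>c_1>c_2>\ldots\}$. We set
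$T:=\V[L]\in\CAlg(\W)$ and $\C{B}:=\Mod_T(\W)=\M T$. The $c_j$ form a
decreasing sequence of open idempotents of $T=\E\C{B}$, and we define
\[
Z:=\bigcup_j[\neg c_j]\in\Op(\C{B}).
\]

(b) By \re{rings} (a), \re{idem} (d) and \re{oper} (a), for every $N\in\C{B}$
the map $[\neg c_j]\otimes_TN\to N$ is the inclusion of the full subcategory
\[
N(j):=\{y\in N\,:\,c_j\otimes y=0\}.
\]
Therefore $Z\otimes_TN$ is the colimit of the $N(j)$ in $\Pr$.

(c) Let $q:T\to\V$ be the map of $\V$-algebras which sends every $c_j$ to
$\one$. We set $N_0:=\V=\Fun^L_{\V}(\V,\V)$ and $N_1:=\Fun^L_{\V}(T,\V)$. These
are $T$-modules in $\PrL$, the first one by means of $q$, and the composition
with $q$ is a $T$-linear functor $\varphi:N_0\to N_1$.

(d) Explicitly, $N_1=\Fun(L,\V)$ is the category of towers
$G=(G_0\leftarrow G_1\leftarrow\ldots)$ in $\V$. The action is given by
$(c_j\otimes G)_i=G_{\max(i,j)}$, and $\varphi$ sends an object to the constant
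tower.
\end{Emp}

\begin{Lem} \label{L:higher}
The data of \re{higher} satisfy the assumptions of \rl{crit}.
\end{Lem}

\begin{proof}
(i) The objects $T=\V[L]$, $N_0=\V$ and $N_1=\V[L^{op}]$ are $\ka$-compact in
$\W$ by \re{rings} (c). We also have to check that $\varphi$ and the action of
$T$ on $N_1$ belong to $\Pr$. A tower is $\ka$-compact if and only if all of
its terms are. Indeed, the ``if'' part holds because $L$ is countable
(\cite[5.3.4.13]{HTT}), and the ``only if'' part can be checked on the standard
generators. Now the assertion follows from \re{higher} (d).

(ii) Each $c_j$ acts on $N_0$ as the identity. So $N_0(j)=0$ for all $j$, and
$Z\otimes_TN_0=0$.

By \re{higher} (d), the category $N_1(j)$ consists of the towers with $G_i=0$
for all $i\geq j$. These are precisely the left Kan extensions from
$L_j:=\{c_0>\ldots>c_{j-1}\}\subset L$. In other words, $N_1(j)\to N_1$ is the
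map $\V[L_j^{op}]\to\V[L^{op}]$ induced by the inclusion. Since
$L=\colim_jL_j$, and $C\mapsto\V[C]$ preserves colimits, the map
$Z\otimes_TN_1\to N_1$ is an equivalence.

(iii) The unit of $\W$ is $\V=N_0$, and $G\mapsto G_0$ is a retraction of
$\varphi$ in $\W$.
\end{proof}

\begin{Emp}
{\bf Remark.} The constant tower is a colimit of objects supported on the
closed subspaces $\neg c_j$, but its restriction to each of them vanishes. It
imitates the dualizing sheaf of an infinite-dimensional affine ind-space, all
of whose stalks are zero.
\end{Emp}

\begin{Emp} \label{E:pflocal}
{\bf Proof of \rp{local}.} Let $\C{B}$ and $Z$ be as in \re{zero} if $k=0$, and
as in \re{higher} if $k\geq 1$. By \rl{crit}, the map of $k$-rings
$f:\V_k[I]\to\C{B}$ classifying $Z$ is weakly split. Set $m:=n-k$. Then $\M^mf$
is faithful by \rp{wsplit}.

The idempotent $c$ is classified by a map $\V_k[I]\to\U_k$, which corresponds
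to a map of $n$-rings $\M^m(\V_k[I])\to\U$. We define $\U'$ by the pushout
square of rings
\[
\begin{CD}
\M^m(\V_k[I]) @>\M^mf>> \M^m\C{B}\\
@VVV @VVV\\
\U @>>> \U'.
\end{CD}
\]
Then $\U\to\U'$ is faithful. By adjunction, the right vertical arrow
corresponds to a map of $k$-rings $\C{B}\to\U'_k$, which sends $Z$ to the image
of $c$.

If $k=0$, the image of $u$ is a strict unit, and the image of $Z$ has the form
(a). If $k\geq 1$, we apply $\E$ to get a map $T\to\U'_{k-1}$, and hence a
decreasing sequence of open idempotents of $\U'_{k-1}$. Ring maps preserve
complements and unions, and maps of $k$-rings commute with delooping by
\rl{deloop} (a). So the image of $Z$ has the form (b). \qed
\end{Emp}

\subsection{Counterexamples} We show that neither stability nor the
uncountability of $\ka$ can be dropped from \rt{main} (a).

\begin{Prop} \label{P:unstable}
The algebra $\Pr\in\CAlg(\PrL)$ is not idempotent.
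\end{Prop}

\begin{proof}
We identify $\Pr$ with the category of small categories with $\ka$-small
colimits. Its unit is the category $\mathfrak{S}$ of $\ka$-compact spaces. By
\re{not} (b), it suffices to show that the evaluation at $\mathfrak{S}$ is not
conservative on $\Fun^{lim}(\Pr^{op},\Pr)$, because this evaluation is right
adjoint to one of the inclusions $\Pr\to\Pr\otimes\Pr$.

For $C\in\Pr$, let $\Psi(C)\in\Pr$ be the category of functors
$C\to\mathfrak{S}$ preserving $\ka$-small colimits. Let $\Phi(C)\subset\Psi(C)$
be the subcategory with the same objects, whose morphisms are the Cartesian
transformations, that is, those all of whose naturality squares are pullbacks.
By descent for spaces (\cite[6.1.3.9]{HTT}), the category $\Phi(C)$ has
$\ka$-small colimits, and they are computed pointwise. The same holds for the
subcategory $\mathfrak{S}^{(m)}\subset\Fun(\{0<\ldots<m\},\mathfrak{S})$ of
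Cartesian transformations.

The complete Segal space of $\Phi(C)$ is
$m\mapsto\Map_{\Pr}(C,\mathfrak{S}^{(m)})$. Hence $\Phi$, like $\Psi$, is a
limit preserving functor $\Pr^{op}\to\Pr$. The map $\Phi\to\Psi$ is an
equivalence at $\mathfrak{S}$, since every morphism of $\Psi(\mathfrak{S})$ has
the form $g\times-$ for a map of spaces $g$. It is not an equivalence at the
category of arrows of $\mathfrak{S}$, since the transformation from the source
functor to the target functor is not Cartesian.
\end{proof}

\begin{Emp}
{\bf The case $\ka=\omega$.} In this case $\V_1$ is the category of small
idempotent complete stable categories. It has a symmetric monoidal
autoequivalence $C\mapsto C^{op}$. This is not equivalent to the identity, as
one sees by considering perfect modules over a central division algebra of
degree $3$ over $\B{Q}$. Since the space of endomorphisms of an idempotent
algebra is contractible, $\V_1$ is not idempotent for $\ka=\omega$.
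\end{Emp}

\begin{thebibliography}{GGN}

\bibitem[Ao1]{Ao1}
K. Aoki, {\em The sheaves--spectrum adjunction}, arXiv:2302.04069.

\bibitem[Ao2]{Ao2}
K. Aoki, {\em Higher presentable categories and limits}, arXiv:2510.13503.

\bibitem[BS]{BS}
C. Barwick and C. Schommer-Pries, {\em On the unicity of the theory of higher
categories}, J. Amer. Math. Soc. {\bf 34} (2021).

\bibitem[BD]{BD}
M. Boyarchenko and V. Drinfeld, {\em Character sheaves on unipotent groups in
positive characteristic: foundations}, Selecta Math. {\bf 20} (2014).

\bibitem[CSY]{CSY}
S. Carmeli, T. Schlank and L. Yanovski, {\em Ambidexterity and height}, Adv.
Math. {\bf 385} (2021).

\bibitem[Ef]{Ef}
A. Efimov, {\em K-theory and localizing invariants of large categories},
arXiv:2405.12169.

\bibitem[GGN]{GGN}
D. Gepner, M. Groth and T. Nikolaus, {\em Universality of multiplicative
infinite loop space machines}, Algebr. Geom. Topol. {\bf 15} (2015).

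\bibitem[GH]{GH}
D. Gepner and R. Haugseng, {\em Enriched $\infty$-categories via non-symmetric
$\infty$-operads}, Adv. Math. {\bf 279} (2015).

\bibitem[He]{He}
H. Heine, {\em An equivalence between enriched $\infty$-categories and
$\infty$-categories with weak action}, Adv. Math. {\bf 417} (2023).

\bibitem[Hi]{Hi}
V. Hinich, {\em Yoneda lemma for enriched $\infty$-categories}, Adv. Math.
{\bf 367} (2020).

\bibitem[KV]{KV}
D. Kazhdan and Y. Varshavsky, {\em Yoneda lemma for complete Segal spaces},
Funct. Anal. Appl. {\bf 48} (2014).

\bibitem[Lo]{Lo}
F. Loubaton, {\em Categorical theory of $(\infty,\omega)$-categories},
arXiv:2406.05425.

\bibitem[HTT]{HTT}
J. Lurie, {\em Higher topos theory}, Annals of Mathematics Studies {\bf 170},
Princeton University Press, 2009.

\bibitem[HA]{HA}
J. Lurie, {\em Higher algebra}, version of September 2017.

\bibitem[Ma]{Ma}
A. Mathew, {\em The Galois group of a stable homotopy theory}, Adv. Math.
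{\bf 291} (2016).

\bibitem[Ra]{Ra}
N. Rasekh, {\em Yoneda lemma for $\mathcal{D}$-simplicial spaces},
arXiv:2108.06168.

\bibitem[Re]{Re}
C. Rezk, {\em A model for the homotopy theory of homotopy theory}, Trans. Amer.
Math. Soc. {\bf 353} (2001).

\bibitem[Sc]{Sc}
P. Scholze, {\em Geometry and higher category theory}, lecture notes on joint
work with G. Stefanich.

\bibitem[St]{St}
G. Stefanich, {\em Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

\bibitem[To]{To}
B. To\"en, {\em Vers une axiomatisation de la th\'eorie des cat\'egories
sup\'erieures}, K-Theory {\bf 34} (2005).

\end{thebibliography}

\end{document}
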